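\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\EE{{\mathbb E}}
\def\UU{{\mathbb U}}
\def\DD{{\mathcal D}}
\def\VVar{\mathbf{Var}}

\title{A Short Proof of the Lower Bound for the\\
Random-to-random Insertions Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subag proved that the random-to-random insertions shuffle of $n$ cards is
asymptotically at total variation distance $1$ from uniform after
$\frac34 n\log n-\frac14 n\log\log n-c_nn$ steps, whenever $c_n\to\infty$.
We give a short proof of this theorem.

We place a token on every card, and pass on or discard the token of each
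removed card by a local rule. Given which card holds which token, the deck is
exactly uniform among the orderings in which the surviving tokens keep their
initial order. This replaces the analysis of the trajectories of cards and of
pairs of cards, and the theorem then follows from the inequalities of Markov
and Chebyshev.
\end{abstract}

\section{Introduction}

A step of the random-to-random insertions shuffle takes a uniformly chosen
card out of a deck of $n$ cards and puts it back at one of the $n$ possible
positions, again chosen uniformly. We label the cards by
$[n]=\{1,\ldots,n\}$, count positions from the top, and describe a deck by the
permutation $\sigma\in S_n$ for which card $j$ is at position $\sigma(j)$.
Write $\Pi_t$ for the deck after $t$ steps, $\PP_\sigma$ for the law of the
process started at $\sigma$, and $\UU$ for the uniform measure on $S_n$, which
is stationary. The total variation (TV) distance from $\UU$ is the same for
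all initial decks, namely
\[
d_n(t)\triangleq\left\Vert\PP_{id}(\Pi_t\in\cdot)-\UU\right\Vert_{TV}.
\]

That order $n\log n$ steps suffice to make $d_n$ small is due to Diaconis and
Saloff-Coste \cite{DSC}. Uyemura-Reyes \cite{UR} placed the constant in front
of $n\log n$ between $\frac12$ and $4$. The upper constant was lowered to $2$
by Saloff-Coste and Z\'u\~niga \cite{SCZ} and to $1.5324$ by Morris and Qin
\cite{MQ}. The value $\frac34$ was conjectured by Diaconis \cite{Dia03}, and
the lower half of the conjecture is the following theorem of Subag
\cite{Subag}.

\begin{thm}\label{thm:mixing}
If the natural numbers $t_n$ satisfy
$t_n=\frac34n\log n-\frac14n\log\log n-c_nn$ with $c_n\to\infty$, then
$d_n(t_n)\to1$ as $n\to\infty$.
\end{thm}

Bernstein and Nestoridi \cite{BN} later obtained a matching upper bound,
including the second term, from the eigenvalues found by Dieker and Saliola
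\cite{DS}. For the lower bound they rely on \cite{Subag}, which is the only
proof known to us. That proof counts the cards that end near their initial
position, and most of it is devoted to two estimates. The displacement of a
card that is never removed is controlled by truncating its trajectory and
splitting it into three processes. The joint law of two removed cards is
controlled by couplings of auxiliary decks.

We keep the count, and obtain estimates of both kinds from one exact
description of the law of the deck. At time $0$, give each card $j$ a
\emph{token} numbered $j$. The tokens do not affect the shuffle, and they move
as follows.
\begin{quote}
When a card holding a token is removed, the token passes to the card that was
directly above it, provided that there is such a card and that it holds no
token. Otherwise the token is discarded. The removed card is always reinserted
without a token.
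\end{quote}
Let $h_t$ be the map sending each token that survives at time $t$ to the card
holding it, and let $K_t$ be the number of surviving tokens. For
$T\subset[n]$ and an injection $h:T\to[n]$, put
\[
\Omega_h\triangleq\bigl\{(x,y)\in S_n^2:\
x(i)<x(j)\iff y(h(i))<y(h(j))\ \text{ for all }i,j\in T\bigr\}.
\]
Tokens never overtake each other, so $(\Pi_0,\Pi_t)\in\Omega_{h_t}$. The next
result says that $h_t$ carries no further information about the two decks.
From now on, $\PP$ and $\EE$ refer to the shuffle started from a
\emph{uniformly random} deck $\Pi_0$.

\begin{thm}\label{thm:tokens}
Under $\PP$, for every $t\geq0$:
\begin{enumerate}[(i)]
\item given $h_t=h$, the pair $(\Pi_0,\Pi_t)$ is uniform on $\Omega_h$;
\item given $K_t=k$, the value of $K_{t+1}$ is $k-1$ with probability
$k^2/n^2$, and $k$ otherwise.
\end{enumerate}
\end{thm}

Informally, this leads to Theorem \ref{thm:mixing} as follows. When $t$ is of
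order $n\log n$, part (ii) leaves $k\approx n^2/t$ tokens. By part (i), a card
that holds its own token is then within about $n/\sqrt k\approx\sqrt{n\log n}$
of its initial position, while the other cards behave almost as in a uniform
deck. In a uniform deck, the number of cards within this distance of their
initial position fluctuates on the scale $(n\log n)^{1/4}$. The cards that
were never removed all hold their own tokens. There are about $ne^{-t/n}$ of
them, which at time $t_n$ is $e^{c_n}(n\log n)^{1/4}$, so they produce a
visible excess.

The test statistic (up to edge effects), the comparison of scales just made,
and the splitting of the count into two parts are all taken from
\cite{Subag}. The token rule is a pathwise version of a commutation relation
of Dieker and Saliola \cite{DS}: for letters $a\neq b$, summing over all ways
to insert $a$ in a word and then delete $b$ gives the same result as the
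opposite order, plus a term in which $a$ replaces $b$. Commutation relations
are applied to other Markov chains in \cite{Fulman,FRL}. Marking cards so as
to preserve conditional uniformity is a classical device, familiar from
Broder's strong uniform time for random transpositions
\cite[Chapter 4]{Dia88}; see also \cite{DF}. What we add is Theorem
\ref{thm:tokens} and its use in the second moment estimates. No result of the
cited works is used in the proofs.

Theorem \ref{thm:tokens} is proved in Section \ref{sec:tokens}. Section
\ref{sec:close} estimates the number of cards close to their initial position,
and Section \ref{sec:pfmix} deduces Theorem \ref{thm:mixing}. A comparison
lemma needed in Section \ref{sec:close} is proved in Section \ref{sec:pflem}.

\section{The Order of Cards Holding Tokens}\label{sec:tokens}

Here we read decks from top to bottom. For a word $w$ consisting of $k$
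distinct cards, let $\DD(w)$ be the set of decks that contain $w$ as a
subsequence. For a card $b$ not in $w$, let $\DD_b(w)$ be the set of orderings
of the $n-1$ cards other than $b$ that contain $w$ as a subsequence. Then
\begin{equation}\label{eq:sizes}
|\DD(w)|=\frac{n!}{k!},\qquad |\DD_b(w)|=\frac{(n-1)!}{k!},
\end{equation}
and insertion of $b$ at a given position is a bijection
\begin{equation}\label{eq:insert}
\DD_b(w)\times[n]\longrightarrow\DD(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tokens}]
For $x\in S_n$ and an injection $h:T\to[n]$, let $w(x,h)$ list the cards
$h(i)$, $i\in T$, in increasing order of $x(i)$. Thus $(x,y)\in\Omega_h$ if
and only if $y\in\DD(w(x,h))$. We show by induction on $t$ that
\begin{quote}
$(*)$\quad $h_t$ is independent of $\Pi_0$ and, given $\Pi_0=x$ and $h_t=h$,
the deck $\Pi_t$ is uniform on $\DD(w(x,h))$.
\end{quote}
This implies (i), since $|\DD(w(x,h))|$ does not depend on $x$.

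For $t=0$ the map $h_0$ is the identity and $\DD(w(x,h_0))=\{x\}$. Assume
$(*)$ at time $t$. Condition on $\Pi_0=x$, on $h_t=h$, and on the card $b$
removed at step $t+1$, which is uniform and independent of the past. Write
$w=w(x,h)$ and let $k$ be its length. There are three kinds of outcome.

\begin{enumerate}[(a)]
\item \emph{The card $b$ holds no token.} Put $w'=w$. By \eqref{eq:insert},
the deck left after the removal is uniform on $\DD_b(w')$.

\item \emph{The card $b$ holds a token, which passes to a given card $a$ not
in $w$.} Let $w'$ be $w$ with $b$ replaced by $a$. This outcome occurs for the
decks in $\DD(w)$ in which $a$ is directly above $b$. Removal of $b$ maps
these decks bijectively onto $\DD_b(w')$; the inverse inserts $b$ directly
below $a$. By \eqref{eq:sizes}, the outcome has probability $1/n$.

\item \emph{The card $b$ holds a token, which is discarded.} Let $w'$ be $w$
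with $b$ deleted. This outcome occurs for the decks in $\DD(w)$ in which $b$
is on top or directly below a card of $w$. Removal of $b$ maps these decks
bijectively onto $\DD_b(w')$; the inverse inserts $b$ directly below its
predecessor in $w$, or on top if $b$ comes first in $w$. By \eqref{eq:sizes},
the outcome has probability $k/n$.
\end{enumerate}

In every case $w'=w(x,h_{t+1})$ and, given the outcome, the deck left after
the removal is uniform on $\DD_b(w')$. By \eqref{eq:insert}, $\Pi_{t+1}$ is
then uniform on $\DD(w')$. The map $h_{t+1}$ is determined by $h$, $b$ and the
outcome, and the probabilities of the outcomes do not depend on $x$. Averaging
over $h$ and $b$ gives $(*)$ at time $t+1$.

Finally, $b$ holds a token with probability $k/n$, and by (c) this token is
then discarded with probability $k/n$. This proves (ii).
\end{proof}

\begin{cor}\label{cor:K}
For every $t\geq0$, \ $\displaystyle \EE\,\frac1{K_t+1}\leq\frac{n+t}{n^2}$.
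\end{cor}

\begin{proof}
The left side is $1/(n+1)$ at time $0$. Given $K_t=k\geq1$, the expected
increment of $1/(K_t+1)$ is
$\frac{k^2}{n^2}\bigl(\frac1k-\frac1{k+1}\bigr)\leq\frac1{n^2}$, and given
$K_t=0$ it is zero.
\end{proof}

\section{Cards Close to their Initial Position}\label{sec:close}

Fix an odd integer $\ell$ with $9\leq\ell\leq n/4$, and put $p=\ell/n$. Let
$X,Y$ be the coordinates on $S_n^2$, thought of as the initial and the final
deck. Let $I_u$ be the indicator that $Y(u)-X(u)$ is congruent modulo $n$ to
one of the $\ell$ integers in $(-\ell/2,\ell/2)$, and set
\[
N_B\triangleq\sum_{u\in B}I_u\quad(B\subset[n]),\qquad N\triangleq N_{[n]}.
\]
Note that $N$ is a function of $Y\circ X^{-1}$.

Let $\QQ$ be the uniform measure on $S_n^2$. Throughout this section we fix an
injection $h:T\to[n]$ with $k\triangleq|T|\geq\ell$, and write
$\QQ_h=\QQ(\,\cdot\,|\,\Omega_h)$, with expectation $\EE_h$. For $i\in T$, let
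$r(i)$ be the rank of $X(i)$ in the set $X(T)$, and let $r'(i)$ be the rank of
$Y(h(i))$ in the set $Y(h(T))$, both in increasing order. Then
\[
\Omega_h=\{r=r'\}.
\]
We split the cards into those that hold their own token and the rest,
\[
F=F(h)\triangleq\{u\in T:\ h(u)=u\},\qquad R\triangleq[n]\setminus F.
\]
The three subsections treat $N$ under $\QQ$, and $N_F$ and $N_R$ under
$\QQ_h$.

\subsection{The distribution of $N$ under $\QQ$}

\begin{lem}\label{lem:U}
For distinct cards $u,v$,
\begin{equation}\label{eq:Q}
\QQ(I_u=1)=p,\qquad \QQ(I_u=I_v=1)\leq\frac{n}{n-1}\,p^2.
\end{equation}
Consequently, under $\QQ$ the mean of $N$ is $\ell$ and its variance is at
most $\ell$.
\end{lem}

\begin{proof}
Given $X$, there are $\ell$ favorable values of $Y(u)$ out of $n$, and at most
$\ell^2$ favorable values of $(Y(u),Y(v))$ out of $n(n-1)$. This is
\eqref{eq:Q}. Summing, $N$ has mean $\ell$ and second moment at most
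$\ell+\ell^2$.
\end{proof}

\subsection{The distribution of $N_F$ under $\QQ_h$}

\begin{lem}\label{lem:F}
If $F\neq\emptyset$, then \
$\displaystyle\QQ_h\bigl(N_F\leq|F|/2\bigr)\leq\frac{16\,n^2}{(k+1)\,\ell^2}$.
\end{lem}

\begin{proof}
Each of $X$ and $Y$ is uniform under $\QQ_h$, because any value of one is
compatible with exactly $n!/k!$ values of the other. Let $u\in F$. Given
$X(u)=j$, the other $k-1$ cards of $T$ occupy a uniform subset of the other
$n-1$ positions. Hence $r(u)-1$ is hypergeometric, with mean
$(k-1)(j-1)/(n-1)$ and variance at most $(k-1)/4$. With
$\xi=1+\frac{n-1}{k-1}(r(u)-1)$, this gives
\[
\EE_h\bigl(X(u)-\xi\bigr)^2\leq\frac{n^2}{4(k-1)}.
\]
Since $h(u)=u$ and $r'(u)=r(u)$, the same argument for $Y$ and $h(T)$ gives
the same bound for $Y(u)-\xi$. Therefore
\[
\EE_h\bigl(Y(u)-X(u)\bigr)^2\leq\frac{n^2}{k-1}\leq\frac{2n^2}{k+1}.
\]
As $I_u=0$ forces $|Y(u)-X(u)|>\ell/2$, we get
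$\QQ_h(I_u=0)\leq8n^2/((k+1)\ell^2)$. Now apply Markov's inequality to
$|F|-N_F=\sum_{u\in F}(1-I_u)$.
\end{proof}

\subsection{The distribution of $N_R$ under $\QQ_h$}

Conditioning on $\Omega_h$ has little effect on one or two cards, as long as
neither of them holds its own token or that of the other.

\begin{lem}\label{lem:compare}
Let $B\subset[n]$ satisfy $|B|\leq2$ and $h(B\cap T)\cap B=\emptyset$, and put
$\eta=|B|\,|B\cap T|/k$. If the event $E$ is determined by
$(X(u),Y(u))_{u\in B}$, then
\[
\QQ(E)-\eta\leq\QQ_h(E)\leq\frac{\QQ(E)}{1-\eta}.
\]
\end{lem}

We prove this in Section \ref{sec:pflem}. It yields the following
concentration estimate.

\begin{lem}\label{lem:R}
$\EE_h\bigl(N_R-p|R|\bigr)^2\leq16\,\ell$.
\end{lem}

\begin{proof}
Write $M=|R|$. For $u\in R$, Lemma \ref{lem:compare} applies to $B=\{u\}$,
with $\eta=1/k$ if $u\in T$ and $\eta=0$ otherwise. Since $|T|=k$, it gives,
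together with \eqref{eq:Q},
\[
\EE_hN_R\geq pM-1,\qquad \EE_hI_u\leq2p\quad(u\in R).
\]
There are at most $3M$ pairs $(u,v)\in R^2$ with $v=u$, $v=h(u)$ or $u=h(v)$,
and for each of them $\EE_hI_uI_v\leq2p$. For each of the other pairs, of
which there are at most $M(M-1)$, the lemma applies to $B=\{u,v\}$ with
$\eta\leq4/k\leq1/2$, and gives
\[
\EE_hI_uI_v\leq\Bigl(1+\frac8k\Bigr)\frac{n}{n-1}\,p^2 .
\]
As $M(M-1)\frac n{n-1}\leq M^2$, we obtain
$\EE_hN_R^2\leq6pM+(1+8/k)p^2M^2$. Hence
\begin{align*}
\EE_h(N_R-pM)^2&\leq6pM+\Bigl(1+\frac8k\Bigr)p^2M^2-2pM(pM-1)+p^2M^2\\
&=8pM+\frac{8p^2M^2}{k},
\end{align*}
which is at most $16\ell$ because $pM\leq\ell\leq k$.
\end{proof}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:pfmix}

We first derive a bound valid for all $t\geq0$, with $\ell$ as in Section
\ref{sec:close}. Put $m=n(1-1/n)^t$.

Let $A^t$ be the set of cards not removed in the first $t$ steps. Then
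$\EE|A^t|=m$. Two given cards both belong to $A^t$ with probability
$(1-2/n)^t\leq(1-1/n)^{2t}$, so $\VVar|A^t|\leq m$. Moreover
$A^t\subset F(h_t)$. Chebyshev's inequality for $|A^t|$, and Markov's
inequality with Corollary \ref{cor:K}, now give
\begin{equation}\label{eq:bad}
\PP\bigl(|F(h_t)|<m/2\bigr)\leq\frac4m,\qquad
\PP(K_t<\ell)\leq\frac{\ell(n+t)}{n^2}.
\end{equation}

Consider a value $h$ of $h_t$ with $k\geq\ell$ tokens and
$f\triangleq|F|\geq m/2$. If $N_F>f/2$ and $N_R>p(n-f)-f/8$, then, as
$p\leq1/4$,
\[
N>\ell+\Bigl(\frac12-p-\frac18\Bigr)f\geq\ell+\frac m{16}.
\]
So Lemma \ref{lem:F}, and Lemma \ref{lem:R} with Chebyshev's inequality, show
that
\begin{equation}\label{eq:good}
\QQ_h\Bigl(N\leq\ell+\frac m{16}\Bigr)
\leq\frac{16\,n^2}{(k+1)\,\ell^2}+\frac{2^{12}\ell}{m^2}.
\end{equation}
On the other hand, by Lemma \ref{lem:U},
\begin{equation}\label{eq:unif}
\QQ\Bigl(N>\ell+\frac m{16}\Bigr)\leq\frac{2^{8}\ell}{m^2}.
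\end{equation}

Each step of the shuffle moves the card in a uniform position to a uniform
position, so under $\PP$ the permutation $\Pi_t\circ\Pi_0^{-1}$ has law
$\PP_{id}(\Pi_t\in\cdot)$. Under $\QQ$, the permutation $Y\circ X^{-1}$ has
law $\UU$. Since $N$ is a function of this permutation,
\[
1-d_n(t)\leq\PP\Bigl(N(\Pi_0,\Pi_t)\leq\ell+\frac m{16}\Bigr)
+\QQ\Bigl(N>\ell+\frac m{16}\Bigr).
\]
By Theorem \ref{thm:tokens}, the law of $(\Pi_0,\Pi_t)$ given $h_t=h$ is
$\QQ_h$. Averaging \eqref{eq:good} over $h$ by means of Corollary \ref{cor:K},
and adding \eqref{eq:bad} and \eqref{eq:unif}, we arrive at
\begin{equation}\label{eq:main}
1-d_n(t)\leq\frac4m+\frac{\ell(n+t)}{n^2}+\frac{16(n+t)}{\ell^2}
+\frac{2^{13}\ell}{m^2}.
\end{equation}

Now let $t=t_n$ be as in the theorem. For large $n$ we have
$n+t_n\leq n\log n$, and hence
\[
m\geq ne^{-t_n/(n-1)}=(1+o(1))\,ne^{-t_n/n}
=(1+o(1))\,e^{c_n}(n\log n)^{1/4}.
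\]
Fix $L\geq1$ and let $\ell$ be the least odd integer exceeding
$L\sqrt{n\log n}$, so that $9\leq\ell\leq n/4$ for large $n$. The first two
terms on the right of \eqref{eq:main} tend to zero. So does the last, since
$\ell/m^2\leq(1+o(1))Le^{-2c_n}$. The third is at most $16/L^2$. Thus
\[
\limsup_{n\to\infty}\bigl(1-d_n(t_n)\bigr)\leq\frac{16}{L^2},
\]
and letting $L\to\infty$ completes the proof. \qed

\begin{remark}
If $c_n$ converges instead to a constant $c\geq0$, the choice $L=e^{2c/3}$ in
the last paragraph gives $\liminf_{n}d_n(t_n)\geq1-2^{14}e^{-4c/3}$.
\end{remark}

\section{Proof of Lemma \ref{lem:compare}}\label{sec:pflem}

Let $Z$ consist of the restriction of $X$ to $[n]\setminus T$ and the
restriction of $Y$ to $[n]\setminus h(T)$. The triple $(Z,r,r')$ determines
$(X,Y)$, and every combination of values of its three entries arises exactly
once. Under $\QQ$, therefore, $Z$, $r$ and $r'$ are independent, and $r$ and
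$r'$ are uniform bijections from $T$ to $[k]$.

Put $B_1=B\cap T$ and $B_2=h^{-1}(B)$. By hypothesis these subsets of $T$ are
disjoint, so we may define $\rho:B_1\cup B_2\to[k]$ to be $r$ on $B_1$ and
$r'$ on $B_2$. The values $(X(u),Y(u))_{u\in B}$, and with them the event $E$,
are determined by $Z$ and $\rho$.

Let $G$ be the event that $\rho$ is injective. Given $G$, the map $\rho$ is a
uniform injection, independent of $Z$. The same is true given
$\Omega_h=\{r=r'\}$, since $\rho$ is then a restriction of the uniform
bijection $r$. Consequently
\[
\QQ_h(E)=\QQ(E\,|\,G).
\]
The event $G$ fails only if $r(i)=r'(j)$ for some $i\in B_1$ and $j\in B_2$,
so $\QQ(G^c)\leq|B_1||B_2|/k\leq\eta$. It follows that
\[
\QQ(E)-\eta\leq\QQ(E\cap G)\leq\QQ(E\,|\,G)\leq\frac{\QQ(E)}{1-\eta},
\]
as claimed. \qed

\end{document}
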